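\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim}{Claim}
\newtheorem{question}{Question}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title{Monochromatic Convex Holes in Restricted Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devillers, Hurtado, K\'arolyi and Seara conjectured that every large two-colored planar point set in general position spans an empty monochromatic convex quadrilateral. We prove the conjecture for all point sets except those that omit one fixed order type. That is, we show that there is a finite set $G$ such that every two-colored set containing a copy of $G$ spans such a quadrilateral, regardless of the number and the position of the other points. The same holds for sets containing a subset that stays away from lines on sufficiently many consecutive scales, such as a finite Cantor dust of arbitrarily small dimension.
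\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Background.}
Throughout, $P\subset\R^2$ is a finite set \emph{in general position}, meaning that no three of its points are collinear. A subset $Y\subseteq P$ is an \emph{island} if $P\cap\conv Y=Y$. A \emph{$k$-hole} is an island of $k$ points in convex position.

The Erd\H{o}s--Szekeres theorem \cite{es} provides large subsets in convex position, but it does not provide large holes. Every large set has a $6$-hole, as shown by Gerken \cite{gerken} and Nicol\'as \cite{nicolas}, whereas Horton \cite{horton} found arbitrarily large sets without $7$-holes.

Colored versions of these problems were introduced by Devillers, Hurtado, K\'arolyi and Seara \cite{dhks}. They showed that large two-colored sets have monochromatic $3$-holes, but need not have monochromatic $5$-holes. They conjectured that the remaining case has a positive answer.

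\begin{question}\label{ques:dhks}
Does every sufficiently large two-colored set $P$ have a monochromatic $4$-hole?
\end{question}

The question is open; see \cite{garment,koshelev_koshka} for recent accounts. Koshelev \cite{koshelev} found $46$ points without a monochromatic $4$-hole, and an example of Scheucher with $48$ points is reported in \cite{koshelev_koshka}. The positive results that we know of weaken the conclusion. Aichholzer, Hackl, Huemer, Hurtado and Vogtenhuber \cite{ahhhv} found an empty monochromatic quadrilateral that need not be convex. Aichholzer et al.\ \cite{garment} found a monochromatic convex quadrilateral in which two overlapping triangles are empty.

A $7$-hole contains a monochromatic $4$-hole, so Question~\ref{ques:dhks} concerns only sets without $7$-holes. Such sets can be very evenly distributed. Write $\diam(P)$ for the ratio between the largest and the smallest distance in $P$. Valtr \cite{valtr92} perturbed the square grid to obtain sets with no $7$-hole and with $\diam(P)=O(\sqrt{|P|})$. Higher-dimensional analogues of his construction are due to Conlon and Lim \cite{conlon_lim} and to Bukh and Dong \cite{bukh_dong}. In the opposite direction, one may ask which geometric restrictions on $P$ force a monochromatic $4$-hole. A hole is destroyed by adding a single point, so it is not clear that a restriction on a small part of $P$ can have any effect.

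\begin{question}\label{ques:force}
Is there a finite configuration whose presence in $P$ forces a monochromatic $4$-hole in every two-coloring of $P$?
\end{question}

\paragraph{Results and paper organization.}
Our main result answers Question~\ref{ques:force}. Two sets have the same \emph{order type} if some bijection between them preserves the orientations of all triples.

\begin{theorem}\label{thm:ordertype}
There is a finite set $G\subset\R^2$ in general position with the following property. If some subset of $P$ has the same order type as $G$, then every two-coloring of $P$ has a monochromatic $4$-hole.
\end{theorem}

Thus all two-colored sets without monochromatic $4$-holes lie in one proper hereditary class of order types. In particular, no such set can be obtained by perturbing a large grid, even if further points are then added at will.

\begin{corollary}\label{cor:dense}
For every $\alpha>0$ there is an $N$ with the following property. If $P$ has a subset $Q$ with $|Q|\ge N$ and $\diam(Q)\le\alpha\sqrt{|Q|}$, then every two-coloring of $P$ has a monochromatic $4$-hole.
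\end{corollary}

Much sparser subsets have the same effect. Write $B(q,r)$ for the closed disk of radius $r$ about $q$. A nonempty set $Q$ is \emph{$(\beta,\delta)$-diffuse} if, for every $q\in Q$, every $r\in[\delta,1]$ and every line $L$, some point of $Q\cap B(q,r)$ is at distance at least $\beta r$ from $L$. This is a finite version of a notion from \cite{bfkrw}.

\begin{theorem}\label{thm:diffuse}
For every $\beta\in(0,1)$ there is a $\delta>0$ with the following property. If $P$ has a $(\beta,\delta)$-diffuse subset, then every two-coloring of $P$ has a monochromatic $4$-hole.
\end{theorem}

For example, fix a triangle and a small $\gamma>0$, and consider the $3^m$ sums $\sum_{i<m}\gamma^iv_i$ in which each $v_i$ is a vertex of the triangle. For large $m$, Theorem~\ref{thm:diffuse} applies to every $P$ that contains a small perturbation of this Cantor dust. The dimension of the dust tends to $0$ with $\gamma$.

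These results do not settle Question~\ref{ques:dhks}: the sets that omit $G$ and have no diffuse subset remain untreated. The proofs use compactness, and we give no bounds on $|G|$ or $\delta$.

\smallskip

Colors appear only in Section~\ref{sec:sandwich}. There we isolate a three-layer pattern that occurs in Horton sets, which we call a \emph{sandwich}, and show that it cannot be colored. The rest of the paper shows that, under our hypotheses, a set with no $7$-hole must contain this pattern. In Section~\ref{sec:limits} we study limits of sets with neither a $7$-hole nor a sandwich, and prove that no cluster in such a limit is isolated within a strip. We prove Theorem~\ref{thm:ordertype} and Corollary~\ref{cor:dense} in Section~\ref{sec:ordertype}, and Theorem~\ref{thm:diffuse} in Section~\ref{sec:diffuse}.

Several ingredients come from earlier work. Mutually avoiding sets were introduced by Aronov et al.\ \cite{aronov}, and open cups and caps were studied by Valtr \cite{valtr07}. The idea of enlarging a cluster by repeated affine contractions is taken from the solution of a problem of Gowers by Solan, Solomon and Weiss \cite{ssw}. The passage from order types to geometry is a von Staudt argument, close to the rigidity theorems of \cite{ghjsv,goaoc_padrol}.

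\section{Mirrors and sandwiches}\label{sec:sandwich}

\paragraph{Definitions.}
Disjoint sets $Y$ and $Z$ are \emph{mutually avoiding} if no line through two points of either set meets the convex hull of the other. A \emph{mirror} for $Y\subset P$ is a three-point set $Z\subset P$ such that
\begin{enumerate}[label=(M\arabic*),nosep]
\item $Y\cup Z$ is an island,
\item $Y$ and $Z$ are mutually avoiding, and
\item $Z\cup\{y\}$ is in convex position for every $y\in Y$.
\end{enumerate}
A \emph{sandwich} is a $13$-point set $Y$ with two mirrors $Z^+$ and $Z^-$ that are separated by every line through two points of $Y$. We call $P$ \emph{tame} if it has no $7$-hole and no sandwich. Tameness depends only on the order type, is preserved by reflections, and is inherited by islands.

We shall use the following observation several times.

\begin{observation}\label{obs:order}
Suppose that $Y$ and $Z$ are separated by a line, and that no line through two points of $Y$ meets $\conv Z$. Then all points of $\conv Z$ see $Y$ in the same angular order. If $Y\cup Z$ is an island and $Y'$ is an interval in this order, then $Y'\cup Z$ is an island.
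\end{observation}

\begin{proof}
The orientation of $(z,y,y')$ does not depend on $z\in\conv Z$. Every point of $\conv(Y'\cup Z)$ lies in $\conv(Y'\cup\{z\})$ for some $z\in\conv Z$, and hence in the angle under which $z$ sees $Y'$.
\end{proof}

\paragraph{Properties.}
The next result removes the colors from the problem.

\begin{proposition}\label{prop:color}
If some two-coloring of $P$ has no monochromatic $4$-hole, then $P$ is tame.
\end{proposition}

\begin{proof}
Subsets of holes are holes, so $P$ has no $7$-hole. Suppose that $Y,Z^+,Z^-$ form a sandwich. Apply to $Y$ a projective map that is defined on $\conv Y$ and sends a point of $Z^+$ to infinity in the upward direction. The angular order of $Y$, as seen from either mirror, becomes the left-to-right order. For a line spanned by $Y$, ``above'' means on the side of $Z^+$, and ``below'' means on the side of $Z^-$.

Call $C\subseteq Y$ an \emph{open cup} if, for all $p,q\in C$, the points of $Y$ between $p$ and $q$ lie below the segment $pq$. Define \emph{open caps} in the same way with ``above''. If $C$ is an open cup, then $C\cup Z^+$ is a hole. Indeed, any four of its points are in convex position. Moreover, a further point of $Y$ in its convex hull would lie in $\conv(C\cup\{z\})$ for some $z\in\conv Z^+$, and so above a segment between consecutive points of $C$.

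Any five points span a $4$-hole, so both colors occur in the island $Y$. Hence $Z^+$ is not monochromatic. Let $c^+$ be its majority color. We conclude that
\begin{itemize}[nosep]
\item no open cup has two points of color $c^+$,
\item every three-point open cup has exactly one point of color $c^+$, and
\item there is no four-point open cup.
\end{itemize}
The same holds for open caps and the majority color $c^-$ of $Z^-$. Call a point of $Y$ a \emph{peak} if it lies above the segment joining its two neighbors, and a \emph{valley} if it lies below it.

\smallskip
\emph{Case 1: $c^+$ is red and $c^-$ is blue.} Two consecutive points form both an open cup and an open cap, so the colors alternate. Apart from the two ends, every blue point is a peak and every red point is a valley. So two successive blue points form an open cup. Three successive blue points do not, and therefore the blue points form a concave chain. Symmetrically, the red points form a convex chain.

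Take consecutive points $r_0,b_1,r_1,\dots,b_4,r_4$ with $r_0$ red. Both $b_1$ and $b_4$ lie above the red chain, and by convexity so does the segment $b_1b_4$. Hence $\{b_1,b_2,b_3,b_4\}$ is a blue $4$-hole.

\smallskip
\emph{Case 2: both $c^+$ and $c^-$ are red.} Three consecutive points form an open cup or an open cap, so exactly every third point is red. Four consecutive points form neither, so peaks and valleys alternate. As $|Y|=13$, there are consecutive points $y_1,\dots,y_8$ such that $y_3$ and $y_6$ are the only red ones, $y_2,y_4,y_6$ are peaks, and $y_3,y_5,y_7$ are valleys.

The blue triples $\{y_1,y_2,y_4\}$ and $\{y_2,y_4,y_5\}$ are not open cups, so $y_1,y_2,y_4,y_5$ is a concave chain. It is not a hole, so $y_3$ is above $y_1y_5$. Since $\{y_1,y_2,y_3,y_5\}$ is not an open cap, $y_3$ must be below $y_2y_5$. Our assumptions are symmetric under exchanging $y_i$ with $y_{9-i}$ and ``above'' with ``below''. Hence $y_6$ is below $y_4y_8$ and above $y_4y_7$.

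Since $\{y_2,y_4,y_6,y_8\}$ is not an open cup, $y_4$ is above $y_2y_6$. So the slopes of $y_2y_4$, $y_4y_6$, $y_4y_7$ decrease in this order, and $y_4$ is above $y_2y_7$. By symmetry, $y_5$ is below $y_2y_7$. Thus $y_2y_5y_7y_4$ is a convex quadrilateral, with $y_3$ below its side $y_2y_5$ and with $y_6$ above its side $y_4y_7$. It is a blue $4$-hole.
\end{proof}

To find a sandwich, it is enough to control the lines spanned by the middle layer. From now on we set $M\eqdef43\cdot13$.

\begin{lemma}\label{lem:sandwich}
Let $Y,Z^+,Z^-\subset P$ satisfy $|Y|\ge M$ and $|Z^+|=|Z^-|=7$. Suppose that each $Z^\pm$ is separated from $Y$ by a line, that each $Y\cup Z^\pm$ is an island, and that every line through two points of $Y$ separates $Z^+$ from $Z^-$. Then $P$ is not tame.
\end{lemma}

\begin{proof}
All points of $Z^+\cup Z^-$ see $Y$ in the same order, up to reversal. Each of the $42$ lines spanned by $Z^+$ or by $Z^-$ cuts this order at most once. So some interval $Y'$ of $13$ points is not cut, and it is mutually avoiding with each $Z^\pm$.

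Order $Z^+$ as seen from $Y'$. Suppose that three consecutive points of $Z^+$ are in convex position together with a point of $Y'$. Then they form a mirror for $Y'$, by Observation~\ref{obs:order} applied twice. If there are no such three points, then $Z^+$ is a convex chain bulging towards $Y'$, and so it is a $7$-hole. The same applies to $Z^-$.
\end{proof}

\section{Limits of tame sets}\label{sec:limits}

\paragraph{Definitions and notations.}
A \emph{scene} is a sequence of tame sets $P_n$ with $|P_n\cap B(0,1)|\to\infty$. By a \emph{direction} we mean a line through the origin. A direction is \emph{two-sided} if, for each of its two unit vectors $e$, there are $v_n\in P_n$ with $|v_n|\to\infty$ and $v_n/|v_n|\to e$. A direction $\theta$ is \emph{$\lambda$-central} if, for every $r\in(0,1]$, some two-sided direction makes an angle between $r/\lambda$ and $r$ with $\theta$.

We associate a limit with each scene. Among the disks $B(p,r)$ that have $|p|<2$ and contain at least $M$ points of $P_n$, choose one that minimizes $r/(2-|p|)$. The minimum tends to $0$. Translate and rescale $P_n$ so that this disk becomes the unit disk, and keep the name $P_n$. Two-sided directions remain two-sided. By minimality, any fixed disk of radius $1/2$ contains fewer than $M$ points of $P_n$ once $n$ is large.

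After passing to a subsequence, the sets $P_n$ therefore converge to a locally finite multiset $F$, which we call the \emph{limit} of the scene. Points of $F$ are counted with multiplicity. We say \emph{site} for a point of $F$ with its multiplicity ignored. The unit disk contains at least $M$ points of $F$, and every open disk of radius $1/2$ contains fewer than $M$. Note that $F$ need not be in general position.

Let $\Lambda>1$. An affine coordinate system $(x,y)$ is \emph{$\Lambda$-admissible} if, for every $s>0$, some two-sided direction has a slope of absolute value in $[s,\Lambda s]$. This property survives translations, separate rescalings of $x$ and $y$, and exchanging $x$ with $y$. If both axes are $\lambda$-central, then the system is $\Lambda$-admissible, with $\Lambda$ bounded in terms of $\lambda$ and a lower bound on the angle between the axes. We refer to $y$ as the \emph{height}.

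\paragraph{Clusters are not isolated.}
In the next three statements, $F$ is the limit of a scene and the coordinates are $\Lambda$-admissible. The constants may depend on $\Lambda$, but not otherwise on the scene or the coordinates.

\begin{lemma}\label{lem:bounded}
For all $\eta\in(0,1]$ and all integers $L\ge M$ there is an $R$ with the following property. Suppose that $[-1,1]^2$ contains at least $M$ points of $F$, and $[-1,1]\times[-1-\eta,1+\eta]$ contains at most $L$. Then $F$ has a point with $1<|x|\le R$ and $|y|\le1+\eta$.
\end{lemma}

\begin{proof}
Assume that there is no such point, where $R\ge3$ is to be chosen. Put $\delta\eqdef\eta/(4L+4)$. Each of $[-1-\eta,-1]$ and $[1,1+\eta]$ contains an open interval of length $4\delta$ that avoids the heights of the at most $L$ points. Let $a$ and $b$ be the midpoints of these two intervals, and put
\[
Y\eqdef P_n\cap\bigl([-2,2]\times[a,b]\bigr).
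\]
For large $n$ we have $M\le|Y|\le L$, and
\begin{equation}\label{eq:void}
P_n\cap\bigl([-R+1,R-1]\times[a-\delta,b+\delta]\bigr)=Y.
\end{equation}

There is a $K=K(\Lambda)$ such that, for every $s>0$, some seven two-sided directions have slopes of a common sign and of absolute value in $(s,Ks)$. Consider the numbers
\[
s=\frac{\delta}{8K}\Bigl(\frac{\delta^2}{200K}\Bigr)^i,\qquad 0\le i<L^2.
\]
The corresponding intervals $I_s\eqdef[\delta s/12,\,10Ks/\delta]$ are disjoint. Choose $R$ so that $R\ge3+5/s$ for all these $s$. For one of them, no line spanned by $Y$ has a slope of absolute value in $I_s$. Fix this $s$. Reflecting in the $y$-axis if necessary, assume that the seven slopes are positive.

Let $C$ be the cone of vectors in the first quadrant with slope in $[s,Ks]$. For large $n$, each of $\conv Y+C$ and $\conv Y-C$ contains at least seven points of $P_n\setminus Y$. Let $z=q+v$ be such a point, with $q\in\conv Y$ and $v\in C$. If $z$ had height at most $b+\delta$, then we would have $v_y\le5$ and $v_x\le5/s$, contradicting \eqref{eq:void}. So $z_y>b+\delta$. It follows that $v_y>\delta$ and $v_x\ge8$. For every $p\in Y$ we obtain
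\[
\frac{\delta}{8}\le\frac{z_y-p_y}{v_y}\le\frac{5}{\delta},\qquad \frac12\le\frac{z_x-p_x}{v_x}\le\frac32.
\]
Hence $z-p$ lies in the first quadrant, and its slope is in $I_s$. The symmetric statement holds for $\conv Y-C$.

Let $Z^+$ consist of seven lowest points of $P_n\setminus Y$ in $\conv Y+C$, and let $Z^-$ consist of seven highest points of $P_n\setminus Y$ in $\conv Y-C$. Both are separated from $Y$ by horizontal lines, and both $Y\cup Z^\pm$ are islands. By the choice of $s$, every line spanned by $Y$ separates $Z^+$ from $Z^-$. Lemma~\ref{lem:sandwich} now contradicts the tameness of $P_n$.
\end{proof}

We next remove the upper bound on the number of points.

\begin{lemma}\label{lem:one}
The following statements hold.
\begin{enumerate}[label=(\roman*),nosep]
\item\label{one:line} Every axis-parallel line contains fewer than $M$ points of $F$.
\item\label{one:point} For every $\eta\in(0,1]$ there is an $R(\eta)$ such that, if $[-1,1]^2$ contains at least $M$ points of $F$, then $F$ has a point with $1<|x|\le R(\eta)$ and $|y|\le1+\eta$.
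\end{enumerate}
\end{lemma}

\begin{proof}
Let $R(\eta)$ be the constant of Lemma~\ref{lem:bounded} for $\eta/2$ and $L=3M$. For an interval $I$, let $I^*$ be the concentric interval that is $1+\eta/2$ times as long. Start with $I_0=[-1,1]$. As long as $[-1,1]\times I_j^*$ contains more than $3M$ points, choose a closed interval $I_{j+1}\subset I_j^*$ of length $|I_j|/2$ such that $[-1,1]\times I_{j+1}$ contains at least $M$ points. All the $I_j^*$ lie in $[-1-\eta,1+\eta]$. If the process stops, then Lemma~\ref{lem:bounded} gives the point required in \ref{one:point}. If it does not stop, then by local finiteness $M$ points of $[-1,1]\times[-1-\eta,1+\eta]$ have the same height.

It remains to prove \ref{one:line}. Suppose that $M$ points lie on the segment $\{0\}\times[-1,1]$. Rescale $x$ so that $F$ has no point with $0<|x|\le R(1)$ and $|y|\le2$. Then the process above, run with $\eta=1$, cannot stop. So some site has multiplicity at least $M$, which is false.
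\end{proof}

We shall need many points outside the cluster, rather than just one.

\begin{proposition}\label{prop:many}
There are constants $C$ and $R$ such that
\[
\bigl|F\cap[-1,1]^2\bigr|\le C\Bigl(1+\bigl|F\cap\{1<|x|\le R,\ |y|\le3\}\bigr|\Bigr).
\]
\end{proposition}

\begin{proof}
Put $K\eqdef R(1)\ge3$, $\eta\eqdef K^{-2M}$, $R\eqdef R(\eta)\ge3$ and $K'\eqdef4K^{2M}$. Call the points counted on the left \emph{inner}, and those counted on the right \emph{outer}. Let $D$ be the set of heights of the outer points. We may assume that there are at least $M$ inner points, so that $D$ meets $[-2,2]$. We show that there are $O(|D|)$ inner points.

By Lemma~\ref{lem:one}\ref{one:line}, fewer than $M|D|$ inner points have their height in $D$. We sort the others into classes. A point belongs to the class $(e,\pm,j)$ if $e$ is the element of $D$ nearest to its height, the sign records on which side of $e$ the height lies, and the distance is in $(2^j,2^{j+1}]$. Ties are broken arbitrarily. Note that $2^j<3$.

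Each class has fewer than $2M$ points. Otherwise $M$ of them have heights in an interval of length $2^{j-1}$, and Lemma~\ref{lem:one}\ref{one:point} gives an element of $D$ within $2^j$ of these heights. So it suffices to count the nonempty classes. For each $e$ and each sign, discard the classes with $K'2^j>1$, and the $M$ nonempty classes with the smallest $j$. This discards $O(|D|)$ classes.

We claim that for each remaining class $(e,\pm,j)$ there is an $e'\in D$ with
\begin{equation}\label{eq:neighbor}
2^{j-1}\le|e-e'|\le K'2^j.
\end{equation}
Put $r\eqdef2^j$. At least $M$ inner points have heights within $r$ of $e$. For $0\le i<2M$, apply Lemma~\ref{lem:one}\ref{one:point}, with the axes exchanged, to the box $[-1,1]\times[e-K^ir,e+K^ir]$. This gives a point with $|x|\le2$ and $K^ir<|y-e|\le K^{i+1}r$. If one of these $2M$ points has $|x|>1$, then it is outer, and \eqref{eq:neighbor} holds. Otherwise $M$ of them lie on the same side of $e$. Applied to these, Lemma~\ref{lem:one}\ref{one:point} with parameter $\eta$ gives a point with $1<|x|\le R$ and $r/2\le|y-e|\le2K^{2M}r$. All the heights involved are at most $1+K'r\le2$ in absolute value, so this point is outer. The claim follows.

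Let the class $(e,\pm,j)$ pay $g/2^{j-1}$ to each gap of $D$ between $e$ and $e'$, where $g$ is the length of the gap. By \eqref{eq:neighbor}, each class pays at least $1$ in total. For a fixed sign and a fixed $j$, the elements $e$ with nonempty classes are $2^j$-separated. So a gap is paid by $O(K')$ classes with a given $j$, and only if $2^j\ge g/K'$. Hence each gap receives $O(K'^2)$, and there are fewer than $|D|$ gaps.
\end{proof}

\paragraph{From many directions to all directions.}
We now use Proposition~\ref{prop:many} to show that $F$ cannot look totally disconnected from far away.

\begin{proposition}\label{prop:arc}
Suppose that a scene has infinitely many $\lambda$-central directions, for some fixed $\lambda$. Then for every $m$ its limit $F$ has an affine image $F_m$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item $0\in F_m$, and the open unit disk contains at least $m$ points of $F_m$, and
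\item the vectors $v/|v|$ with $v\in F_m$ and $|v|>m$ are $1/m$-dense in the unit circle.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix two central directions. Any central direction makes an angle bounded below with one of them. So every central direction is the $x$-axis of a $\Lambda$-admissible system, with a single $\Lambda$.

Put $f(\rho)\eqdef|F\cap B(0,\rho)|$. We have $f(\rho)=O(\rho^2)$ for $\rho\ge1$, and $f(\rho)\to\infty$ by Lemma~\ref{lem:one}\ref{one:point}. Let $\rho_k$ maximize $f(\rho)/\rho^3$ over $\rho\ge k$. Let $\mu_k$ be the counting measure of $F/\rho_k$, divided by $f(\rho_k)$. Then $\mu_k(B(0,1))=1$, and $\mu_k(B(0,t))\le t^3$ for $t\ge1$. So a subsequence converges vaguely to a nonzero measure $\mu$. Let $E$ be the support of $\mu$.

Apply Proposition~\ref{prop:many} to a thin box centered at a point $z\in E$. The additive constant disappears in the limit $k\to\infty$. Letting the thickness of the box tend to zero, we obtain for every central direction $\theta$ that
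\begin{equation}\label{eq:star}
\text{for all $z\in E$ and $\ell>0$ there is a $z'\in E\cap(z+\theta)$ with $\ell\le|z-z'|\le R\ell$.}
\end{equation}

We claim that $E$ has no nonempty subset $S$ that is compact and relatively open. If it does, choose $\delta>0$ smaller than the distance from $S$ to $E\setminus S$. The boundary of $\conv S$ contains only finitely many maximal segments of length at least $\delta/(4R)$. Pick a central $\theta$ parallel to none of them, and pick $z\in S$ on a supporting line parallel to $\theta$. Then \eqref{eq:star} fails for $\ell=\delta/(2R)$.

In a compact set, every connected component is the intersection of its clopen neighborhoods. So the claim implies that, for all $z\in E$ and $\veps>0$, the component of $z$ in $E\cap B(z,\veps)$ reaches the boundary of the disk. Thus every point of $E$ lies in arbitrarily small nondegenerate continua contained in $E$.

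Next we find a point $o\in E$ and an open arc of directions such that every line through $o$ with direction in this arc meets $E$ on both sides of $o$. Take one of the continua, and a central $\theta$ such that the lines parallel to $\theta$ that meet this continuum fill a strip of positive width. If each of these lines contains a segment of $E$, then Baire's theorem shows that $E$ contains a rectangle, and the existence of $o$ is clear.

Otherwise some line $L$ parallel to $\theta$ meets $E$ but contains no segment of $E$. By \eqref{eq:star}, there are five points of $E$ on $L$. Through each of them take a continuum that is much smaller than the distances between the points. None of these continua is contained in $L$, so three of them have points on the same side of $L$. Hence some line $L'$ parallel to $L$ has points of each of the three on both of its sides. Let $o$ be a point of the middle continuum on $L'$. The radial projections of the other two from $o$ contain neighborhoods of the two unit vectors of $\theta$, as required.

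Finally, move $o$ to the origin and apply a linear map that expands the arc to almost all directions. We can then choose finitely many points of $E\setminus\{0\}$ whose unit vectors are $1/(2m)$-dense. Rescale so that they all have norm greater than $2m$. For large $k$, the corresponding image of $F/\rho_k$ has at least $m$ points arbitrarily near the origin, and points arbitrarily near each of the chosen points. A small translation puts one of its points at $0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ordertype}}\label{sec:ordertype}

The heart of the matter is the following statement.

\begin{theorem}\label{thm:noscene}
There is no scene in which every direction is two-sided.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ordertype} assuming Theorem~\ref{thm:noscene}]
Identify the plane with $\{x_1+x_2+x_3=1\}\subset\R^3$, and identify vectors that differ by a positive factor. Orientations are then signs of determinants. Let $T$ be the triangle with vertices $e_1,e_2,e_3$. Take a dense sequence $D$ in general position that begins with $e_1,e_2,e_3,e_1+e_2+e_3$, and let $G_n$ consist of its first $n$ terms. By Proposition~\ref{prop:color}, it suffices to show that the order type of some $G_n$ occurs in no tame set.

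Suppose instead that for every $n$ there is an orientation-preserving map $\varphi_n$ from $G_n$ into a tame set $P_n$. Apply a linear map of $\R^3$ to $P_n$ so that $\varphi_n$ fixes the first four points. The vectors of $P_n$ still lie in an open half-space, and this half-space contains $T$. The points of $P_n$ in $T$ come from an island, so they form a tame planar set. We show that these sets become dense in $T$.

Call a point $z\in T$ \emph{anchored} if, for every triple $\Delta\subset D$ whose triangle contains $z$ in its interior, $z$ is a nonnegative combination of $\varphi_n(\Delta)$ for all large $n$. Call a line \emph{anchored} if every $d\in D$ outside it is on the same side as $\varphi_n(d)$ for all large $n$. The first four points of $D$ are anchored.

A line through two anchored points $z,z'$ is anchored. Indeed, given $d$, enclose $z$ and $z'$ in triangles $\Delta$ and $\Delta'$ so small that $\det(p,p',d)$ has the same sign for all $p\in\Delta$ and $p'\in\Delta'$. By multilinearity, $\det(z,z',\varphi_n(d))$ has this sign too.

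A point $z\in T$ at which two anchored lines cross is anchored. Indeed, given $\Delta$, choose four points of $D$ inside its triangle, one in each of the four open quadrants at $z$. Their images lie in the same quadrants, so some positive combination of the images is a multiple of $z$. The multiple is positive, because all the vectors lie in one open half-space.

Now suppose that $v_1,v_2,v_3$ are linearly independent, and that they and their sum are anchored. Intersecting lines, we see that $v_1+v_2$ and $v_1+v_3$ are anchored. So is
\[
2v_1+v_2+v_3=(v_1+v_2)+(v_1+v_3)=v_1+(v_1+v_2+v_3).
\]
Thus the triple $v_1,v_1+v_2,v_3$ has the same property as $v_1,v_2,v_3$. By the Euclidean algorithm, all rational points of $T$ are anchored. Every $d\in D$ in the interior of $T$ lies inside arbitrarily small triangles with anchored sides, and so $\varphi_n(d)\to d$.

Hence the tame sets $P_n\cap T$ become dense in $T$. Magnifying them about the center of $T$, by factors that tend to infinity slowly enough, gives a scene in which every direction is two-sided. This contradicts Theorem~\ref{thm:noscene}.
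\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
It suffices to show that every large $Q$ with $\diam(Q)\le\alpha\sqrt{|Q|}$ contains the order type of $G$. Suppose that $Q_n$ are exceptions with $|Q_n|\to\infty$. Translate and scale them so that they contain the origin and their largest distance is $1$. A weak limit of the uniform measures on $Q_n$ has bounded density, so its support has positive area. Near a Lebesgue density point, the support contains a set with the order type of $G$. This is an open condition, so some $Q_n$ contains such a set as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noscene}]
Let $F$ be the limit of such a scene. Every affine coordinate system is $2$-admissible. So Lemma~\ref{lem:one} and Proposition~\ref{prop:many} hold for all affine images of $F$, with the same constants. In particular, no line contains $M$ points of $F$.

We shall find a $7$-hole. First we produce an almost empty slab whose boundary is densely lined with points. Then we find three suitable points beyond each side of the slab. Finally we add one point from within the slab.

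\paragraph{Finding a wall.}
Consider any sequence $F_n$ of affine images of $F$. After passing to a subsequence, the number of points in each open rational rectangle has a limit, possibly infinite. We always do this tacitly. Call a point of the plane \emph{heavy} if the number of points of $F_n$ in each of its neighborhoods tends to infinity. The heavy points form a closed set $E$. By Proposition~\ref{prop:many}, $E$ satisfies \eqref{eq:star} for every direction $\theta$. Outside $E$, we may assume that $F_n$ converges to a locally finite multiset, whose elements we call \emph{light}. We note that
\begin{equation}\label{eq:light}
\text{an open interval of a line without heavy points contains fewer than $M$ light points.}
\end{equation}
Indeed, otherwise enclose $M$ of them in a very thin rectangle along the line, and apply Lemma~\ref{lem:one}\ref{one:point} across the line with a small $\eta$. This produces heavy or light points off the line that are arbitrarily close to a compact part of the interval, which is impossible.

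Call the sequence a \emph{view of weight $k$} if
\begin{enumerate}[label=(V\arabic*),nosep]
\item\label{v:dense} $0\in F_n$, and the vectors $v/|v|$ with $v\in F_n\setminus\{0\}$ become dense in the unit circle, and
\item some fixed disk about $0$ contains exactly $k$ points of $F_n$, all of which tend to $0$.
\end{enumerate}
Magnifying the sets from Proposition~\ref{prop:arc} gives a view. By \eqref{eq:light}, every view has weight less than $M$. Take a view of the largest weight $k$, and rescale it so that the nearest point outside the cluster at $0$ has norm $1$.

This view has a heavy point. Suppose not. Then it has a light point of norm $1$, say $(0,1)$. By \eqref{eq:light}, the number $k'$ of light points on the $y$-axis satisfies $k<k'<M$. For each large $m$, choose $\veps_m$ so that $[-\veps_m,\veps_m]\times[-m,m]$ contains no other light point. Map this rectangle linearly onto $[-1,1]^2$, and apply the map to $F_n$ with $n$ sufficiently large in terms of $m$. The resulting sequence is a view of weight $k'$, a contradiction.

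We may therefore assume that $(0,1)$ is a heavy point nearest to the origin. Let $(0,-h)$ be the first heavy point on the negative $y$-axis, with $h=\infty$ if there is none. Stretch $F_n$ horizontally, by factors that tend to infinity slowly enough. Then \ref{v:dense} still holds, the point $(0,1)$ is still heavy, and so is $(0,-h)$ if $h$ is finite. In view of \eqref{eq:light}, we also obtain a set $A_n\subset F_n$ with $0\in A_n$ and $|A_n|<M$ such that
\begin{itemize}[nosep]
\item the points of $A_n$ converge to points of $\{0\}\times(-h,1)$, and
\item each compact subset of the slab $-h<y<1$ contains no point of $F_n\setminus A_n$ for large $n$.
\end{itemize}

Every point of the line $y=1$ is now heavy. To see this, let $z$ be a heavy point on this line, and apply \eqref{eq:star} with a direction of small positive slope. There are no heavy points in the slab, so $z'$ lies to the right of $z$. Letting the slope tend to zero, we find a heavy point of the line to the right of $z$, at a distance between $\ell$ and $R\ell$. Negative slopes give the same on the left. As $\ell$ is arbitrary and $E$ is closed, the whole line is heavy. In the same way, the line $y=-h$ is heavy if $h$ is finite.

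\paragraph{Finding two triples.}
Choose $b$ and $t$ with $-h<b<0<t<1$ such that the limits of the points of $A_n$ have heights in $(b,t)$. Put
\[
\kappa\eqdef\frac1{2-b},\qquad \sigma^+\eqdef[-3,3]\times\{t\},\qquad \sigma^-\eqdef[-3,3]\times\{b\}.
\]
Let $W^+$ be the wedge $\kappa(y-t)\le x\le2\kappa(y-t)$, and let $W^-$ be the wedge $\kappa(b-y)\le x\le2\kappa(b-y)$. Their apexes are the midpoints of $\sigma^+$ and $\sigma^-$.

\begin{claim}
For all large $n$ and each sign, there is a set $U^\pm$ of three sites of $F_n$ in $W^\pm$ such that $\conv(\sigma^\pm\cup U^\pm)$ has five vertices and contains no other site. The heights of the points of $U^+$ tend to $1$.
\end{claim}

\begin{proof}
We treat the lower side, and write $\sigma$ and $W$ for $\sigma^-$ and $W^-$. The upper side is treated like the lower side with finite $h$. Let $s$ be the apex of $W$. Call a site $p$ below $\sigma$ \emph{exposed} if the triangle $\conv(\sigma\cup\{p\})$ contains no other site. The triangle of any site below $\sigma$ contains an exposed site.

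The rays from $s$ to the exposed sites become dense in $W$. If $h$ is finite, every point of the line $y=-h$ is a limit of sites, and the exposed sites in their triangles have the same limit. Moreover, the heights of all exposed sites in $W$ tend to $-h$, since the triangle of a site at a fixed distance below this line contains a disk of fixed radius about a heavy point. If $h=\infty$, we use \ref{v:dense} to find sites that tend to infinity in any prescribed direction of $W$. The exposed sites in their triangles also tend to infinity, and in the same direction.

Discard the exposed sites below some very low horizontal line, chosen so that the rays to the others still become dense. Finitely many exposed sites remain in $W$. List them as $p_1,p_2,\dots$ in the angular order about $s$.

A line through two exposed sites misses $\sigma$, so all points of $\sigma$ see the exposed sites in the same order. The quadrilateral $\conv(\sigma\cup\{p_i,p_{i+1}\})$ contains no further site. Indeed, the triangle of such a site would contain an exposed site between $p_i$ and $p_{i+1}$. If the line $p_{i-1}p_{i+1}$ strictly separates $p_i$ from $s$ for some $i$, then these three sites are as required, because the pentagon is the union of two such quadrilaterals.

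Suppose that, for infinitely many $n$, there is no such $i$. Then $p_1p_2\dots$ is a convex chain bulging towards $s$, and there is no site strictly between $s$ and the chain. Rescale about $s$ so that the chain meets a fixed interior ray of $W$ at distance $1$ from $s$. Along the chain, the reciprocal of the depth below $s$ is a positive concave function of the ratio of $x$ to the depth. Near the chosen ray, this function is therefore bounded above and below and is Lipschitz, uniformly in $n$. So in a neighborhood of fixed size of the crossing point, the chain is the graph of a convex function with the ray as the vertical axis, and there is no site below this graph.

Take $M$ consecutive vertices of the chain next to the ray. Their diameter tends to $0$, and they are not collinear. Choose affine coordinates with the vertical axis parallel to the ray, so that the first and the last of these vertices are $(\pm\frac13,1)$ and the lowest has height $-1$. By convexity, the graph has height greater than $3$ wherever $|x|>1$. By Lemma~\ref{lem:one}\ref{one:point}, there is a site with $1<|x|\le R(1)$ and $|y|\le2$. For large $n$ it lies in our neighborhood and below the graph, a contradiction.
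\end{proof}

\paragraph{Finishing the proof.}
Fix a large $n$. Choose a site $a\in A_n$ that minimizes the area of
\[
H\eqdef\conv\bigl(U^+\cup U^-\cup\{a\}\bigr).
\]
The $x$-coordinates of the points of $U^\pm$ are bounded below by a positive constant, while that of $a$ is $o(1)$. So $a$ is a vertex of $H$. The function $x+2\kappa(y-b)$ is at most $0$ on $U^-$, and at most $2+o(1)$ on $U^+\cup\{a\}$. Hence the part of $H$ with $b\le y\le t$ lies in $[-3,3]\times[b,t]$. The only sites in this rectangle are those of $A_n$, and by minimality $a$ is the only one of them in $H$. The other two parts of $H$ lie in the pentagons of the Claim. It follows that $H$ has seven vertices and contains no other site.

Thus $F$ has seven sites that are the vertices of a convex heptagon containing no other site. Return to the sets of the scene, which converge to $F$. Far enough along the sequence, every point near this heptagon is near one of its vertices. Choose one point near each vertex so that the area of their convex hull is as small as possible. These points form a $7$-hole, contradicting tameness.
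\end{proof}

\section{Proof of Theorem~\ref{thm:diffuse}}\label{sec:diffuse}

We reduce the theorem to Theorem~\ref{thm:noscene} by means of the following lemma.

\begin{lemma}\label{lem:diffuse}
Fix $\beta\in(0,1)$. Suppose that for every $\delta>0$ some tame set has a $(\beta,\delta)$-diffuse subset. Then, for some $\lambda$, there is a scene with infinitely many $\lambda$-central directions.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:diffuse} assuming Lemma~\ref{lem:diffuse}]
If the theorem fails for $\beta$, then Proposition~\ref{prop:color} and Lemma~\ref{lem:diffuse} give a scene to which Proposition~\ref{prop:arc} applies. Each $F_m$ from that proposition is a limit of tame sets. Choosing one good enough approximation for each $m$ gives a scene in which every direction is two-sided. This contradicts Theorem~\ref{thm:noscene}.
\end{proof}

The lemma is proved by a greedy descent. Given two points of the diffuse set, we may move to either one of them, and so we may see their line in whichever orientation we still lack.

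\begin{proof}[Proof of Lemma~\ref{lem:diffuse}]
Put $\gamma\eqdef\beta/10$. Let $n$ be large, and let $Q$ be a $(\beta,\delta)$-diffuse subset of a tame set, with $\delta$ sufficiently small in terms of $n$.

For $q\in Q$ and $n^{-n}\le r\le1$, define a set $D(q,r)$ as follows. Fix $b_0\in Q$ with $\beta r\le|b_0-q|\le r$. Let $D(q,r)$ consist of the endpoints $b_n$ of all sequences $b_0,b_1,\dots,b_n$ in $Q$ with $|b_i-b_{i-1}|\le\gamma^ir$. Each $b\in D(q,r)$ satisfies $\beta r/2\le|b-q|\le2r$.

Let $b=b_n$ be such an endpoint, and let $1\le i\le n$. There is a point $b'\in Q\cap B(b_{i-1},\gamma^ir)$ at distance at least $\beta\gamma^ir$ from the line $qb$. It belongs to $D(q,r)$, and $|b'-b|\le3\gamma^ir$. Therefore
\begin{equation}\label{eq:angles}
\frac{\beta}{2}\gamma^i\le\sin\angle bqb'\le\frac{6}{\beta}\gamma^i.
\end{equation}

Divide the unit circle into $n$ equal arcs, all initially unmarked. Start from any $q_0\in Q$. At step $t=0,1,\dots$, put $r_t\eqdef n^{-t}$ and do the following.
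\begin{itemize}[nosep]
\item If $b-q_t$ points into an unmarked arc for some $b\in D(q_t,r_t)$, then mark that arc, call $b$ its witness, and put $q_{t+1}\eqdef q_t$.
\item Otherwise, if $q_t-b$ points into an unmarked arc for some $b\in D(q_t,r_t)$, then mark that arc, call $q_t$ its witness, and put $q_{t+1}\eqdef b$.
\item Otherwise, stop.
\end{itemize}
The process stops at some step $\tau\le n$. The witness from step $t$ is at distance at least $\beta r_t/2$ from $q_{t+1}$, whereas $|q_\tau-q_{t+1}|\le4r_t/n$. So, as seen from $q_\tau$, every witness is at distance $\Omega_\beta(nr_\tau)$ and within an angle $O_\beta(1/n)$ of its arc.

Let $P_n$ be the image of the tame set under the homothety that takes $B(q_\tau,r_\tau)$ to the unit disk. Since $Q$ is diffuse and $\delta$ is small, this disk contains at least $n$ points. So the sets $P_n$ form a scene.

Let $\Theta_n$ be the set of directions of the lines from $q_\tau$ to the points of $D(q_\tau,r_\tau)$. Pass to a subsequence along which $\Theta_n$ converges, in the Hausdorff metric, to a nonempty compact set $\Theta$. Both unit vectors of each direction in $\Theta_n$ lie in marked arcs, so all directions in $\Theta$ are two-sided. By \eqref{eq:angles}, for every $\theta\in\Theta$ and every $i\ge1$, some direction in $\Theta$ makes an angle with $\theta$ whose sine is between $\beta\gamma^i/2$ and $6\gamma^i/\beta$. Hence $\Theta$ is infinite, and all its elements are $\lambda$-central for some $\lambda=\lambda(\beta)$.
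\end{proof}

\end{document}
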